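\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\R{{\mathbf R}}
\def\F{{\mathbf F}}
\def\O{{\mathcal O}}
\def\cB{{\mathcal B}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\g{{\mathfrak g}}
\def\m{{\mathfrak m}}
\def\eps{\varepsilon}
\def\nr{\mathrm{nr}}
\def\Ad{\mathrm{Ad}}
\def\ad{\mathrm{ad}}
\def\Br{\mathrm{Br}}
\def\Ind{\mathrm{Ind}}
\def\Lie{\mathrm{Lie}}
\def\SL{\mathrm{SL}}
\def\Sym{\mathrm{Sym}}
\def\tr{\mathrm{tr}}
\def\bmu{\boldsymbol \mu}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Faithful reductions]
{Faithful reductions of finite subgroups of classical and exceptional
$\ell$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

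\maketitle

Let $K$ be a finite extension of $\Q_\ell$, with ramification index $e$
and residue field $k$. Silverberg and Zarhin (Theorem 2 of \cite{SZ},
Theorem 5.1 of \cite{SZpol}) showed that when $2e<\ell-1$, a finite
symplectic or orthogonal group over $K$ has a faithful representation of
the same type over $k$, with the same characteristic polynomials up to
reduction. We replace $e$ by a divisor $\eps$ of $e$, equal to
$\gcd(e,\ell-1)$ when $\ell\nmid e$, and show that the condition then
becomes necessary and sufficient. For $\ell=5$, for instance, every $e$
prime to $10$ is now allowed, instead of $e=1$ alone. We also determine
what happens over all the remaining fields: $r$ copies of the
representation always suffice if and only if $\ell$ is odd and
$2\eps<(2r-1)(\ell-1)$ (Theorem \ref{main} and Propositions \ref{sharp}
and \ref{two}). Finally, we prove the embedding theorem for $G_2$, $F_4$,
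$E_6$, $E_7$ and $E_8$, with the best possible constant in each case
(Theorem \ref{exc} and Proposition \ref{excsharp}).

From now on $K$ is any discretely valued field of characteristic zero
whose residue field $k$ has characteristic $\ell>0$, and $e=e(K)$ is its
absolute ramification index. Write $K^{\nr}$ for the maximal unramified
extension of the completion of $K$, and put
$$\eps=[K^{\nr}\cap\Q(\bmu_{\ell^\infty}):\Q].$$
Since $\ell$ is totally ramified in $\Q(\bmu_{\ell^\infty})$, the integer
$\eps$ divides $e$. Its prime-to-$\ell$ part is $\gcd(e,\ell-1)$, because
$\Q_\ell(\zeta_\ell)=\Q_\ell((-\ell)^{1/(\ell-1)})$ and the units of
$K^{\nr}$ are $(\ell-1)$-st powers. Here $\zeta_n$ denotes a root of unity
of order $n$.

The first step is a descent result. The principle that finite linear
groups are governed by the cyclotomic part of the ground field goes back
to Schur; see \cite{SerreBounds}.

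\begin{prop}
\label{descent}
Suppose $\ell$ is odd, $K$ is complete, $G$ is a finite group, and $V$ is
a finite-dimensional $K[G]$-module. Then there are a finite extension
$F_0\subseteq K$ of $\Q_\ell$, a totally ramified extension $F$ of $F_0$
with $e(F)=\eps$, and an $F[G]$-module $V'$ such that $V$ and $V'$ have
the same $F_0$-valued character. If $V$ has a nondegenerate invariant
alternating (respectively, symmetric) form, then so does $V'$.
\end{prop}

\begin{proof}
Let $C$ be the unramified extension of $\Q_\ell(\zeta_{\#G})$ of degree
$\ell-1$, and let $F_0=K\cap C$. The character of $V$ takes values in
$F_0$, and $K$ and $C$ are linearly disjoint over $F_0$. The field
$F_0\Q_\ell^{\nr}$ lies in both $K^{\nr}$ and
$\Q_\ell^{\nr}(\bmu_{\ell^\infty})$, so $e(F_0)$ divides $\eps$. Let $F$
be any totally ramified extension of $F_0$ of degree $\eps/e(F_0)$.

Let $\chi$ be an absolutely irreducible character occurring in $V$ with
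multiplicity $a$. To obtain $V'$ we must show that the Schur index of
$\chi$ over $F$ divides $a$. Put $Z=F_0(\chi)\subseteq C$, and let
$\alpha\in\Br(Z)$ be the class of the simple component of $Z[G]$ attached
to $\chi$. Since $V$ is defined over $K$, the field $KZ$ splits
$a\alpha$. Let $s$ be the order of $a\alpha$. Over a finite extension of
$\Q_\ell$, index and order agree, and an extension splits a class exactly
when its degree is divisible by the order. So it suffices to prove that
$s$ divides $[FZ:Z]$.

Let $c$ be the prime-to-$\ell$ part of $e(Z)$. Yamada's theorem (Theorem
4.4 of \cite{Yamada}) says that for $\ell$ odd and $Z/\Q_\ell$ finite
abelian, $(\ell-1)/c$ annihilates every class in $\Br(Z)$ that comes from
a group algebra. Thus $cs$ divides $\ell-1$. The same theorem, applied to
$\Q_\ell(\chi)$, shows that $\alpha$ is split by $ZU_0$, where $U_0$ is
the unramified extension of $\Q_\ell(\chi)$ of degree $\ell-1$. As
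$U_0\subseteq C$, the unramified extension $U$ of $Z$ of degree $s$ lies
in $C$.

The class $a\alpha$ is that of a cyclic algebra $(U/Z,\sigma,\pi_Z)$, with
$\pi_Z$ a uniformizer of $Z$. By linear disjointness, $KU/KZ$ is
unramified of degree $s$. Since $KZ$ splits $a\alpha$, the element $\pi_Z$
is a norm from $KU$, and so $s$ divides $e(KZ/Z)$. Hence $cs$ divides
$e(KZ)$. Now $Z$ is Galois of $\ell$-power degree over its maximal tamely
ramified subfield, so by Abhyankar's lemma $e(KZ)$ is
$\mathrm{lcm}(e,c)$ times a power of $\ell$. Therefore $cs$ divides
$$\gcd(\mathrm{lcm}(e,c),\ell-1)=\mathrm{lcm}(\gcd(e,\ell-1),c).$$
This number divides $e(FZ)$, because $\gcd(e,\ell-1)$ divides $e(F)$. As
$s$ is prime to $\ell$, it follows that $s$ divides $e(FZ/Z)$, and hence
$[FZ:Z]$.

The modules $V$ and $V'$ become isomorphic over $KF$. Formation of the
space of invariant alternating (respectively, symmetric) forms commutes
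with extension of scalars. If $V$ has a nondegenerate such form, the
determinant is therefore a nonzero polynomial on that space for $V'$. It
takes a nonzero value since $F$ is infinite.
\end{proof}

Call a finite-dimensional representation of $G$ \emph{symplectic}
(respectively, \emph{orthogonal}) if it preserves a nondegenerate
alternating (respectively, symmetric) bilinear form. An \emph{$r$-fold
reduction} of a $K[G]$-module $V$ is a $k[G]$-module on which the
characteristic polynomial of each $g\in G$ is the reduction of the $r$-th
power of its characteristic polynomial on $V$. It has dimension
$r\dim V$. We use the same term for modules over an algebraic closure
$\bar k$ of $k$. Our main result is the following.

\begin{thm}
\label{main}
Suppose $\ell$ is odd, and $r$ is a positive integer such that
$$2\eps<(2r-1)(\ell-1).$$
Suppose $G$ is a finite group and $V$ is a faithful symplectic
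(respectively, orthogonal) $K[G]$-module. Then $V$ has a faithful
symplectic (respectively, orthogonal) $r$-fold reduction over $k$. In
particular, if $2\eps<\ell-1$, then $G$ embeds in a symplectic
(respectively, orthogonal) group of degree $\dim V$ over $k$, compatibly
with characteristic polynomials.
\end{thm}

\begin{proof}
By completing $K$ and applying Proposition \ref{descent}, we may assume
that $K$ is a finite extension of $\Q_\ell$ and that
$2e<(2r-1)(\ell-1)$. This replaces $k$ by a subfield, and we extend
scalars at the end. Let $\O$ be the valuation ring, $\pi$ a uniformizer,
and $f$ the form on $V$. All forms below have the same type as $f$.

There is a $G$-stable lattice $T\subset V$ whose dual $T^*$ with respect
to $f$ satisfies $\pi T^*\subseteq T\subseteq T^*$ (see \cite{SZ}, or
Theorem 5.2.1 of \cite{SerreOrth}). The forms $\pi f$ and $f$ induce
nondegenerate forms on
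$$X_0=T^*/T\quad\text{and}\quad X_1=T/\pi T^*,$$
and $X_0\oplus X_1$ is a $1$-fold reduction of $V$. Since we can add
copies of it, we may take $r$ to be the least positive integer with
$2e<(2r-1)(\ell-1)$. If $r\ge3$, minimality gives $r\le 2r-3\le e$. So
$r\le e$ unless $r=2$ and $e=1$. In that case $T/\pi T$ is faithful by
Minkowski's lemma, and its direct sum with its dual, with the hyperbolic
form, is the required module.

Assume that $r\le e$. Then $\O/\pi^r\O$ is a $k$-algebra with basis
$1,\pi,\dots,\pi^{r-1}$. Put
$$M_0=T^*/\pi^{r-1}T,\qquad M_1=T/\pi^rT^*.$$
The forms $\pi f$ and $f$ induce $\O/\pi^r\O$-valued forms with zero
radical on $M_0$ and $M_1$, respectively. Taking the coefficient of
$\pi^{r-1}$ gives invariant $k$-valued forms. These are nondegenerate,
since every nonzero ideal of $\O/\pi^r\O$ contains $\pi^{r-1}$. The
quotients in the chain
$T^*\supseteq T\supseteq\pi T^*\supseteq\pi T\supseteq\cdots$ are
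alternately $X_0$ and $X_1$. Hence both
$$M_0\oplus X_1\quad\text{and}\quad M_1\oplus X_0$$
are $r$-fold reductions of $V$ of the right type. We claim:
\begin{itemize}
\item[$(*)$] an element $g$ that acts on $V$ with order $\ell$ acts
nontrivially on at least one of these two reductions.
\end{itemize}
Otherwise $(g-1)T^*\subseteq\pi^{r-1}T$ and $(g-1)T\subseteq\pi^rT^*$, so
$(g-1)^2T^*\subseteq\pi^{2r-1}T^*$. Then $(\zeta_\ell-1)^2/\pi^{2r-1}$ is
integral, i.e., $2e/(\ell-1)\ge 2r-1$, contrary to hypothesis. The
construction and $(*)$ apply to any finite group of isometries, and so to
actions that need not be faithful.

Different elements may require different choices in $(*)$, so we first
decompose $V$. Let $O_\ell(G)$ be the largest normal $\ell$-subgroup of
$G$, and let $A$ be the $\ell$-torsion subgroup of its center. For a
subgroup $B$ of index $\ell$ in $A$, let $V_B$ be the sum of the simple
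$K[A]$-submodules of $V$ with kernel $B$. A character and its inverse have
the same kernel, so $V$ is the orthogonal sum of $V^A$ and the $V_B$.
Since $gV_B=V_{gBg^{-1}}$, we have
$$V\cong V^A\oplus\bigoplus_B\Ind_{N_G(B)}^G V_B,$$
where $B$ runs over representatives of the conjugacy classes with
$V_B\ne0$. Apply $(*)$ to the $N_G(B)/B$-module $V_B$ and a generator of
$A/B$. We get an $r$-fold reduction $M_B$ of $V_B$, with a nondegenerate
invariant form, on which the kernel of $A$ is exactly $B$. Let $M'$ be
either of the two reductions of $V^A$, and put
$$M=M'\oplus\bigoplus_B\Ind_{N_G(B)}^G M_B.$$
Give each induced module the orthogonal sum of the translates of the form
on $M_B$. Induction commutes with reduction on Grothendieck groups, so $M$
is an $r$-fold reduction of $V$ of the right type.

If $1\ne a\in A$, then $a$ acts nontrivially on some $gV_B$. Thus
$g^{-1}ag\notin B$, and $a$ acts nontrivially on $g\otimes M_B$. So the
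kernel $N$ of $G$ on $M$ meets $A$ trivially. An element of $N$ of order
prime to $\ell$ has all its eigenvalues on $V$ congruent to $1$, and is
therefore trivial. Hence $N$ is a normal subgroup of $O_\ell(G)$. A
nontrivial normal subgroup of $O_\ell(G)$ meets the center nontrivially,
and so meets $A$ nontrivially. Therefore $N=1$.
\end{proof}

\begin{rem}
The module used in \cite{SZ} is $X_0\oplus X_1$, formed over $K$ itself.
Serre \cite{SerreOrth}, building on work of Thompson, shows that the
semisimplified reduction is symplectic or orthogonal with no condition on
ramification. That module is faithful only when $O_\ell(G)=1$. Induction
of forms is used for a related embedding problem in \cite{SZinertia}.
\end{rem}

\begin{rem}
\label{closure}
Suppose $K$ is complete and $\ell$ is odd. Let $\bmu'$ be the group of
roots of unity of order prime to $\ell$, and put
$$\eps_0=[K(\bmu')\cap\Q(\bmu_{\ell^\infty}):\Q].$$
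Then $\eps_0$ divides $\eps$. They are equal if $k$ is algebraic over
$\F_\ell$ or separably closed, since then $K(\bmu')=K^{\nr}$. For
reductions over $\bar k$, Theorem \ref{main} holds with $\eps_0$ in place
of $\eps$. Indeed, in the proof of Proposition \ref{descent} take for $F$
the maximal unramified extension of $F_0$ in $C$. Then $e(F)=e(F_0)$
divides $\eps_0$, and $FZ$ contains $U$. The rest of the argument is
unchanged.
\end{rem}

We turn to the exceptional groups. Let $\cG$ be the split simply connected
group over $\Z$ of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$, and put
$$\nu=2,\ 3,\ 3,\ 4,\ 6,$$
respectively. Let $\cT$ be a split maximal torus, $X$ its cocharacter
lattice, $W$ the Weyl group, and $\g$ the Lie algebra, with Chevalley root
vectors $E_\alpha$ and root homomorphisms $u_\alpha$.

Suppose $\nu\eps<\ell-1$. Then $\ell\nmid\eps$, so $\eps=\gcd(e,\ell-1)$,
and
$$t=(\ell-1)/\eps$$
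is an integer greater than $\nu$. In particular $\ell\ge5$, and
$\ell\ge11$ for $E_8$. Thus $\ell$ is a good prime for $\cG$ and is not a
torsion prime.

\begin{lem}
\label{sylow}
Suppose $K$ is complete, $k$ is perfect, and $\nu\eps<\ell-1$. Then every
finite $\ell$-subgroup $P$ of $\cG(K)$ is elementary abelian, and lies in
a split maximal torus of $\cG_{K'}$ for some finite tamely ramified Galois
extension $K'$ of $K$ containing $\zeta_\ell$.
\end{lem}

\begin{proof}
The only cases in which $\ell$ divides $\#W$ are $E_6$ with $\ell=5$ and
$E_7$ with $\ell=7$. In both, $t=\ell-1$ and $\ell^2\nmid\#W$.

Suppose $g\in P$ has order $\ell^2$, and let $g'$ be a conjugate of $g$ in
$\cT(\bar K)$. The extension $K^{\nr}(\zeta_{\ell^2})/K^{\nr}$ is cyclic
of degree $t\ell$, and $g$ is rational over $K$. Hence $g'$ is conjugate
to $(g')^c$ for some $c$ of order $t\ell$ modulo $\ell^2$. Conjugate
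elements of $\cT$ are conjugate under $W$, so $W$ has an element of order
$t\ell$. This is impossible, since $W(E_6)$ has no element of order $20$
and $W(E_7)$ has none of order $42$.

By the theorem of Borel and Serre (II.5.16 of \cite{SS}), the nilpotent
group $P$ normalizes a maximal torus $\cS$ over $\bar K$. Suppose $P$ is
not abelian. Then we are in one of the two cases above. By Sylow's
theorem, the image of $P$ in $W$ is generated by an $\ell$-cycle $w$ in
the Weyl group of a Levi subgroup with derived group $\SL_\ell$. The group
$[P,P]$ consists of elements $w(s)s^{-1}$ with $s\in\cS$, and so lies in
the diagonal torus of $\SL_\ell$. Choose $z\ne1$ in $[P,P]$ and central in
$P$. It is fixed by $w$, so it is a scalar in $\SL_\ell$. Let $D$ be the
standard representation of $\SL_\ell$. The sum of the constituents of $\g$
on which $z$ is nontrivial is $D'\oplus (D')^*$, where
$$D'=D\oplus(\wedge^2D)^{\oplus2}\ \text{ for }E_6,\qquad
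D'=D\oplus\wedge^3D\ \text{ for }E_7.$$
So the primitive $\ell$-th roots of unity occur as eigenvalues of
$\Ad(z)$ with unequal multiplicities. But they are conjugate over $K$,
since $t=\ell-1$. This contradiction shows that $P$ is elementary abelian.

Since $\ell$ is not a torsion prime, $P$ has connected centralizer and
$hPh^{-1}\subset\cT(\bar K)$ for some $h\in\cG(\bar K)$ (Theorem 2.28 of
\cite{StTorsion}). The $\ell$-torsion of $\cT$ is rational over
$K^{\nr}(\zeta_\ell)$, so over that field $h^{-1}\sigma(h)$ is a Galois
cocycle with values in the centralizer. This field is perfect of dimension
at most $1$, so its connected linear groups have trivial $H^1$ (Theorem
1.9 of \cite{StRegular}). We may therefore take $h$ rational over
$K^{\nr}(\zeta_\ell)$.
\end{proof}

\begin{thm}
\label{exc}
Suppose $k$ is perfect, $\nu\eps<\ell-1$, and $G$ is a finite subgroup of
$\cG(K)$. Then there is an injective homomorphism
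$\bar\rho:G\hookrightarrow\cG(k)$ such that, for every representation $R$
of $\cG$ on a free $\Z$-module of finite rank and every $g\in G$, the
characteristic polynomial of $R(g)$ reduces to that of $R(\bar\rho(g))$.
\end{thm}

\begin{proof}
We may assume $K$ is complete. Let $A=O_\ell(G)$. The Sylow
$\ell$-subgroups of $G$ are elementary abelian by Lemma \ref{sylow}, so
Gasch\"utz's theorem gives $G=A\rtimes H$, and $O_\ell(H)=1$. We will
reduce $H$ directly, and recover $A$ through the Lie algebra. Normalize
the valuation $v$ on $\bar K$ by $v(K^\times)=\Z$. Then
$\delta=v(\zeta_\ell-1)=e/(\ell-1)$ has denominator $t$ in lowest terms.

Let $\kappa$ be the Killing form. For $a\in A$, define $Y_a\in\g(K)$ by
$$\kappa(Y_a,Y)=\tr(\Ad(a)\circ\ad\, Y)\quad\text{for all }Y\in\g(K).$$
Then $Y_{gag^{-1}}=\Ad(g)Y_a$ for $g\in G$. Let $\cS\supset A$ be a split
maximal torus over $K'$ as in Lemma \ref{sylow}, and let $\O'$ be the
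valuation ring of $K'$. View the cocharacter lattice $X'$ of $\cS$ inside
$\Lie(\cS)$, and write $a=\xi_a(\zeta_\ell)$ with $\xi_a\in X'$. The
element $Y_a$ is orthogonal to all root spaces of $\cS$, so it lies in
$\Lie(\cS)$. For $Y\in X'$, summing over the roots gives
$$\kappa(Y_a,Y)=\sum_\alpha(\zeta_\ell^{\alpha(\xi_a)}-1)\alpha(Y)
\equiv(\zeta_\ell-1)\kappa(\xi_a,Y)\pmod{(\zeta_\ell-1)^2}.$$
The discriminant of $\kappa$ on $X'$ involves only the primes $2$, $3$
and, for $E_8$, $5$. Hence
\begin{equation}
\label{log}
Y_a\in(\zeta_\ell-1)\xi_a+(\zeta_\ell-1)^2(X'\otimes\O').
\end{equation}
The $Y_a$ commute with each other. If $a\ne1$ then $a$ is not central in
$\cG$, so (\ref{log}) shows that $\ad\, Y_a$ has an eigenvalue of
valuation exactly $\delta$.

For $x$ in the Bruhat--Tits building $\cB(K')$, let $v_x$ be the function
on $\g(K')$ defining the Moy--Prasad filtration \cite{MP}. On the
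apartment $X\otimes\R$ of $\cT$ it is given by
$$v_x\Bigl(Y_0+\sum_\alpha c_\alpha E_\alpha\Bigr)
=\min\Bigl\{v(Y_0),\ \min_\alpha\,(v(c_\alpha)+\alpha(x))\Bigr\},$$
where $v(Y_0)$ is the least valuation of a coordinate of
$Y_0\in X\otimes K'$. Any two points lie in an apartment, so for $Y\ne0$
the function $x\mapsto v_x(Y)$ is concave and Lipschitz. Therefore
$$\Omega=\{x: v_x(Y_a)\ge\delta\text{ and }
v_x(Y_{ab}-Y_a-Y_b)\ge2\delta\text{ for all }a,b\in A\}$$
is closed and convex. It is stable under $G\times\mathrm{Gal}(K'/K)$, and
by (\ref{log}) it contains the apartment of $\cS$. By the Bruhat--Tits
fixed point theorem \cite{BT}, this finite group fixes some $x\in\Omega$.
Since $K'/K$ is tame, the Galois-fixed points of $\cB(K')$ form $\cB(K)$
(Rousseau's theorem; see \cite{Prasad}). After conjugating $G$ in $\cG(K)$
we may thus assume $x\in X\otimes\R$. As $\cG$ is simply connected, $G$
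fixes pointwise the closure of the facet of $x$ in $\cB(K)$. This closure
meets $\Omega$ in a nonempty polytope defined over $\Q$, so we may assume
$x\in X\otimes\Q$.

For $y\in X\otimes\Q$, let $\cL_y$ be the reductive subgroup of $\cG_k$
generated by $\cT$ and the root subgroups with $\alpha(y)\in\Z$. Let
$\m(y,s)$ be the span in $\g(k)$ of the $E_\alpha$ with
$\alpha(y)\equiv s\pmod\Z$.

Choose a positive integer $d$ with $dx\in X$ and $d\delta\in\Z$. Let
$\varpi$ be a $d$-th root of a uniformizer of $K$, and put
$\tau=(dx)(\varpi)$. The stabilizer of $x$ in $\cG(K)$ is generated by the
integral points of $\cT$ and the $u_\alpha(c)$ with
$v(c)+\alpha(x)\ge0$. Hence $\tau G\tau^{-1}$ is integral over
$K(\varpi)$, and reduction modulo $\varpi$ gives a homomorphism
$$\psi:G\to\cL_x(k)$$
that is compatible with characteristic polynomials in every $R$. Its
kernel is an $\ell$-group, so $\psi$ is injective on $H$. Let $\bar Y_a$
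be the reduction of $\varpi^{-d\delta}\Ad(\tau)Y_a$. Since $Y_a$ is
rational over $K$ and $\delta\notin\Z$, we have
$\bar Y_a\in\m(x,\delta)$. By the definition of $\Omega$ and the
properties of the $Y_a$, the map $a\mapsto\bar Y_a$ is additive and
$H$-equivariant, its values commute, and $\ad\,\bar Y_a$ is not nilpotent
when $a\ne1$. If $A=1$ we take $\bar\rho=\psi$, so assume $A\ne1$.

Choose an integer $b$ with $b\delta\equiv1/t\pmod\Z$, and put $y=bx$. Then
$$\psi(H)\subset\cL_y(k),\qquad \bar Y_a\in\m(y,1/t).$$
Translating $y$ by $X$, and conjugating all the data by the normalizer of
$\cT$ in $\cG(k)$, we may assume that $y$ lies in the closed fundamental
alcove. Let $\beta_i$ be the simple affine roots, with
$\sum n_i\beta_i=1$.

We claim that $\beta_j(y)>0$ and $n_j<t$ for some $j$. All $n_i$ are at
most $\nu$, except for one $n_i=3$ for $G_2$ and one $n_i=4$ for $F_4$. If
the claim fails, we are in one of these two cases, $t=n_i$, and $y$ is the
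corresponding vertex. Then $\cL_y$ has type $A_2$ or $A_3\times A_1$, and
as an $\SL_t$-module $\m(y,1/t)$ is $k^3$ or $k^4\oplus k^4$,
respectively. Fewer than $t$ vectors of $k^t$ lie in a hyperplane, so each
element of $\m(y,1/t)$ has positive weight for some cocharacter of
$\SL_t$. It is then $\ad$-nilpotent, contradicting $A\ne1$.

Fix such a $j$, let $p$ be the vertex with $\beta_j(p)=1/n_j$, and put
$z=y-p$. Grade $\g(k)$ by giving $E_\alpha$ degree $\alpha(z)$ and
$\Lie(\cT)$ degree $0$. Each affine root $\beta$ is an integral
combination of the $\beta_i$ with coefficients of one sign. Hence
$\beta(y)=0$ implies $\beta(p)=0$, so $\cL_y$ preserves the grading.
Likewise $\beta(y)=1/t$ implies that either $\beta(p)=0$ or
$\beta(p)\ge1/n_j>1/t$. Therefore
$$\bar Y_a=Y_a^++Y_a^-,$$
where $Y_a^+$ has degree $1/t$ and $Y_a^-$ is a sum of terms of negative
degree. The map $a\mapsto Y_a^+$ is additive and $H$-equivariant. It is
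injective because $\ad\, Y_a^-$ is nilpotent. Also $[Y_a^+,Y_b^+]=0$ for
$a,b\in A$, since this is the component of degree $2/t$ of
$[\bar Y_a,\bar Y_b]$.

Let $\cU$ be generated by the root subgroups for which $t\alpha(z)$ is a
positive integer. It is the unipotent radical of a parabolic subgroup of
$\cL_{tz}$ containing $\cL_y$, and $Y_a^+\in\Lie(\cU)$. Since $y$ and $p$
lie in one closed alcove, $t\alpha(z)\le t<\ell$ for every root. So $\cU$
has nilpotence class less than $\ell$. For such a parabolic subgroup in
good characteristic there is an isomorphism $\exp:\Lie(\cU)\to\cU$,
defined over $\F_\ell$ and equivariant for the parabolic subgroup, that
carries the Campbell--Hausdorff law to the group law. (This result of
Serre is Proposition 5.3 of \cite{Seitz}, applied to the simple factors;
see also \S1.3 of \cite{Sobaje}.) It follows that
$$\bar\rho(ah)=\exp(Y_a^+)\psi(h)\qquad(a\in A,\ h\in H)$$
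defines a homomorphism $G\to\cG(k)$. It is injective because
$\cU\cap\cL_y=1$. Finally, $R\circ\bar\rho$ and $R\circ\psi$ agree on $H$,
and the normal $\ell$-subgroup $A$ acts trivially on the composition
factors of both. So they have the same characteristic polynomials.
\end{proof}

\begin{rem}
Reducing a finite group at a fixed point of the building, after a totally
ramified extension, is Serre's method (Proposition 8 of
\cite{Serre1996}). It gives $\psi$, which need not be injective. The map
$a\mapsto Y_a$ is of the kind studied by Bardsley and Richardson
\cite{BR}, and the relation between Moy--Prasad quotients and graded Lie
algebras appears in \cite{RY}. The passage from $x$ to $y$ is what allows
$\eps$ to replace $e$.
\end{rem}

It remains to show that the hypotheses cannot be weakened. Propositions 7
and 8 of \cite{SZ} give counterexamples for $r=1$ over
$\Q_\ell(\zeta_\ell+\zeta_\ell^{-1})$. The following lemma extends the
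parity argument used there.

\begin{lem}
\label{parity}
Suppose $u$ is a unipotent isometry of a nondegenerate symmetric form $h$
of dimension $2r$, over a field of characteristic other than $2$. Then
$(u-1)^{2r-1}=0$.
\end{lem}

\begin{proof}
The operator $D=u-u^{-1}$ is nilpotent and skew-adjoint. So
$h(D^{2r-1}x,y)$ is an alternating form of rank at most $1$, and is
therefore zero. Thus $D^{2r-1}=0$. Now $D=(u-1)(1+u^{-1})$, and $1+u^{-1}$
is invertible.
\end{proof}

\begin{prop}
\label{sharp}
Suppose $K$ is complete, $\ell$ is odd, and
$2\eps_0\ge(2r-1)(\ell-1)$, with $\eps_0$ as in Remark \ref{closure}. Then
some finite group has a faithful symplectic (respectively, orthogonal)
representation over $K$ with no faithful symplectic (respectively,
orthogonal) $r$-fold reduction, even over $\bar k$.
\end{prop}

\begin{proof}
Write $\eps_0=q(\ell-1)/t$, where $q\ge1$ is a power of $\ell$ and $t$
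divides $\ell-1$. The hypothesis says that $rt-q\le t/2$. Since
$q\equiv1\pmod t$, either $rt\le q$, or $t=2$ and $2r=q+1$.

The degree of $\zeta_{\ell q}$ over $K(\bmu')$ is $t$. Choose a multiple
$n$ of $\ell^2-1$, prime to $\ell$, such that
$E=K(\zeta_n,\zeta_{\ell q})$ has degree $t$ over $K(\zeta_n)$. Since $-1$
is not a power of $\ell$ modulo $\ell^2-1$, the elements $\zeta_n$ and
$\zeta_n^{-1}$ are not conjugate over $K$. Let $\eta=-1$ in the symplectic
case and $\eta=1$ in the orthogonal case. On $V=E\oplus E$ take the form
$$f((x,y),(x',y'))=\tr_{E/K}(xy'+\eta x'y)$$
and the commuting isometries
$$a(x,y)=(\zeta_nx,\zeta_n^{-1}y),\qquad
u(x,y)=(\zeta_{\ell q}x,\zeta_{\ell q}^{-1}y).$$
Every eigenvalue of $a$ on $V$ has multiplicity $t$. So in an $r$-fold
reduction $M$ over $\bar k$, the element $a$ is diagonalizable with
eigenspaces of dimension $rt$, and $u$ acts unipotently on each of them.

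If $rt\le q$, take $G=\langle a,u\rangle$. Then $u^q-1=(u-1)^q=0$ on $M$,
so $M$ is not faithful.

Suppose $t=2$ and $2r=q+1$. The nontrivial automorphism $\sigma$ of
$E/K(\zeta_n)$ inverts $\zeta_{\ell q}$. Define an isometry $j$ by
$j(x,y)=(\eta\sigma(y),\sigma(x))$. Then
$$j^2=\eta,\qquad jaj^{-1}=a^{-1},\qquad ju=uj.$$
Take the finite group $G=\langle a,u,j\rangle$, and suppose $M$ carries a
nondegenerate invariant form $f_0$ of sign $\eta$. The element $j^2$ acts
on $M$ as the scalar $\eta$, by its order and its characteristic
polynomial. On each eigenspace of $a$, the form $h(x,y)=f_0(x,jy)$ is
nondegenerate and $u$-invariant. It is symmetric, since
$$h(y,x)=f_0(jy,j^2x)=\eta f_0(jy,x)=h(x,y).$$
Lemma \ref{parity} gives $(u-1)^q=0$ on $M$, and again $u^q$ acts
trivially.
\end{proof}

When $\ell=2$, no number of copies is enough.

\begin{prop}
\label{two}
Suppose $\ell=2$. Then $G=\SL_2(\F_5)$ has a faithful representation $V$
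over $K$ that is both symplectic and orthogonal, and that has no faithful
$r$-fold reduction over $\bar k$ for any $r$.
\end{prop}

\begin{proof}
View $G$ as the binary icosahedral group in the algebra $V_0$ of Hamilton
quaternions over $\Q(\sqrt5)$, acting by left multiplication. Put
$V=(V_0\oplus V_0^*)\otimes_\Q K$, and let $M$ be an $r$-fold reduction.
If $g\in G$ has order $3$, its characteristic polynomial on $M$ is a power
of $x^2+x+1$, so $g+g^{-1}=1$ on $M$.

Let $z$ be the central involution of $G$, and consider the elements
$$a=(-1+\mathbf i+\mathbf j+\mathbf k)/2,\qquad
b=(-1+\mathbf i-\mathbf j-\mathbf k)/2$$
of order $3$. Then $c=zab$ has order $3$, while $w=ab^{-1}$ has order $4$
and $w^{-1}=zw$. On $M$ we have
$$1=a(b+b^{-1})+(b+b^{-1})a^{-1}=z(c+c^{-1})+w+w^{-1}=z+w(1+z).$$
Hence $w$ acts trivially on the submodule $(1+z)M$. The conjugates of $w$
generate $G$, so $a$ acts trivially there too. But $a$ has no nonzero
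fixed vector. Thus $(1+z)M=0$, i.e., $z$ acts trivially on $M$.
\end{proof}

\begin{rem}
For every complete $K$, then, faithful $r$-fold reductions of the right
type always exist over $\bar k$ if and only if $\ell$ is odd and
$2\eps_0<(2r-1)(\ell-1)$. If $k$ is algebraic over $\F_\ell$ or separably
closed, then $\eps_0=\eps$ and the same criterion holds over $k$. We do
not claim a converse to Theorem \ref{main} when $\eps_0\ne\eps$ or when
$K$ is not complete.
\end{rem}

Our last result shows that the constants $\nu$ in Theorem \ref{exc} cannot
be lowered.

\begin{prop}
\label{excsharp}
Let $\cG$ be one of the five exceptional groups, and let
$\ell\equiv1\pmod\nu$ be a sufficiently large prime. Then there are a
finite extension $K$ of $\Q_\ell$ with $\nu e=\nu\eps=\ell-1$ and a finite
subgroup $G$ of $\cG(K)$ such that no embedding of $G$ in $\cG(\bar k)$ is
compatible with characteristic polynomials on $\g$.
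\end{prop}

\begin{proof}
We work first over $\bar\Q$. Choose a simple root with coefficient $\nu$
in the highest root. Let $\xi$ be the corresponding fundamental coweight,
viewed as a cocharacter of the adjoint group, and let $\theta\in\cT$ lift
$\xi(\zeta_\nu)$. The centralizer $\cL$ of $\theta$ is a central quotient
of a product $\prod\SL(D_i)$. The table gives the dimensions of the $D_i$
and the $\zeta_\nu$-eigenspace $\m$ of $\Ad(\theta)$, as read from the
extended Dynkin diagram. It also specifies a finite group $J$ and an
irreducible action of $J$ on each $D_i$. Here $U$ and $U'$ are the
irreducible representations of $\mathfrak S_3$ and $\mathfrak A_4$ of
dimensions $2$ and $3$.
$$\begin{array}{c|c|c|c|c}
\cG&\dim D_i&\m&J&D_i\\ \hline
G_2&2,2&D_1\otimes\Sym^3D_2&\mathfrak S_3&U,\ U\\
F_4&3,3&D_1\otimes\Sym^2D_2&\mathfrak A_4&U',\ U'\\
E_6&3,3,3&D_1\otimes D_2\otimes D_3&\mathfrak A_4&U',\ U',\ U'\\
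E_7&2,4,4&D_1\otimes D_2\otimes D_3&\mathfrak S_3\times\mathfrak S_3&
U\boxtimes1,\ U\boxtimes U,\ U\boxtimes U\\
E_8&2,3,6&D_1\otimes D_2\otimes D_3&\mathfrak S_3\times\mathfrak A_4&
U\boxtimes1,\ 1\boxtimes U',\ U\boxtimes U'
\end{array}$$
Both $U$ and $U'$ are self-dual, $U$ occurs in $\Sym^3U$ and in
$U\otimes U$, and $U'$ occurs in $\Sym^2U'$. So in each case $J$ fixes a
nonzero $Y\in\m$. Let $H$ be the inverse image in $\cL$ of the image of
$J$ in $\prod\mathrm{PGL}(D_i)$. Then $H$ is finite, $\theta$ is central
in $H$, and $Y$ is an eigenvector of $H$. By Schur's lemma,
$\g^H=\Lie(\cL)^H=0$.

A finite subgroup of a proper parabolic subgroup, of order invertible in
the ground field, lies in a Levi factor and so fixes a nonzero vector of
$\g$. Thus $H$ lies in no proper parabolic subgroup. The stabilizer of a
nilpotent line lies in its Jacobson--Morozov parabolic subgroup, so $Y$ is
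not nilpotent. Replacing $Y$ by its semisimple part, we may assume it is
semisimple. The connected center $\cS$ of its centralizer is a torus
normalized by $H$, and $Y\in\Lie(\cS)$. Hence the characteristic
polynomial of $\theta$ on the cocharacter lattice of $\cS$ is divisible by
the $\nu$-th cyclotomic polynomial.

For large $\ell$ we have $\ell\nmid\#H$, and there is a finite unramified
extension $K_0$ of $\Q_\ell$ over which the elements of $H$ are rational
and $\cS$ is defined and split. Write $K_0(\zeta_\ell)=K_0(\varpi)$ with
$\varpi^{\ell-1}=-\ell$, and let $K=K_0(\varpi^\nu)$. Then
$e=\eps=(\ell-1)/\nu$. Let $\sigma$ be the generator of
$\mathrm{Gal}(K(\varpi)/K)$ with $\sigma(\varpi)=\zeta_\nu\varpi$. We have
$\sigma(\zeta_\ell)=\zeta_\ell^c$, where $c$ has order $\nu$ modulo
$\ell$. By the previous paragraph,
$$A=\{a\in\cS[\ell]:\theta^{-1}a\theta=a^c\}$$
is a nontrivial group normalized by $H$. For all $g\in AH$ we have
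$\sigma(g)=\theta^{-1}g\theta$. The element $\tau=\xi(\varpi)$ of the
adjoint group satisfies $\sigma(\tau)=\tau\xi(\zeta_\nu)$. Therefore
$G=\tau AH\tau^{-1}$ is contained in $\cG(K)$.

Identify $G$ with $AH$, and suppose $\bar\rho:G\to\cG(\bar k)$ is
injective. By the Borel--Tits theorem \cite{BoT}, the normalizer of the
nontrivial finite $\ell$-group $\bar\rho(A)$ lies in a proper parabolic
subgroup. So $\bar\rho(H)$ fixes a nonzero vector of $\g(\bar k)$. Since
$\ell\nmid\#H$, the dimension of the fixed space is determined by the
characteristic polynomials. As $\g^H=0$ in characteristic zero, $\bar\rho$
cannot be compatible with them.
\end{proof}

\end{document}
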